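\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rC}{{\rm C}}
\newcommand{\rL}{{\rm L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ux}{{\underline x}}
\newcommand{\hux}{{\hat{\underline x}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the exact regularity\\
of the $(N-1)$-particle reduced density matrix\\
of a molecule.}
\author{Claude}
\date{Autonomous unpublished manuscript}
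\maketitle

\begin{abstract}
Jecko and No\^us found the leading singularity and the exact regularity, at external electronic collisions, of the $(N-1)$-particle reduced density matrix of a molecular bound state with $N$ electrons. We give a short proof of their full theorem. It replaces their Fourier analysis by one identity for iterated Laplacians and Weyl's lemma.
\end{abstract}

\section{Introduction.}\label{s:intro}

The reduced densities and density matrices of a Coulombic bound state are basic objects of Density Functional Theory. Away from collisions, they are real analytic \cite{fhhs1,hs1,jn0}. At collisions, computations of Cioslowski \cite{c} predict a fifth order cusp for the one-particle density matrix. Derivative bounds that fit this prediction were proved in \cite{hs2,he}, and we refer to \cite{fs} for the related eigenvalue asymptotics.

For the $(N-1)$-particle density matrix, the picture is more complete. Jecko and No\^us first showed that it is not smooth \cite{jn1}. They then computed its leading singularity and its exact regularity at every external collision (Theorem 1.1 in \cite{jn2}). We know of no other proof of the latter result. The purpose of this paper is to give a simpler one.

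We begin with the setting. There are $N>1$ electrons and $L\geq1$ nuclei, with distinct fixed positions $R_1,\dots,R_L\in\R^3$ and positive charges $Z_1,\dots,Z_L$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=-\Delta+V,\qquad
V=-\sum_{j=1}^N\sum_{\ell=1}^L\frac{Z_\ell}{|x_j-R_\ell|}+\sum_{1\leq j<k\leq N}\frac1{|x_j-x_k|}+E_0,
\end{equation}
the constant $E_0$ being the nuclear repulsion. We fix a bound state, that is a nonzero $\psi\in{\rm W}^{2,2}(\R^{3N})$ with $H\psi=E\psi$ for some real $E$. It is continuous \cite{k}. We assume no symmetry and no further decay. The object of study is
\begin{equation}\label{eq:gamma}
\gamma_{N-1}(\ux;\ux')=\int_{\R^3}\psi(\ux;y)\,\overline{\psi(\ux';y)}\,dy,\qquad \ux,\ux'\in(\R^3)^{N-1}.
\end{equation}

Let $\cU^{(1)}_k$ be the set of those $(x_1;\dots;x_k)\in(\R^3)^k$ whose entries differ from each other and from the $R_\ell$. Let $\cC^{(2)}_{N-1}$ be the set of pairs $(\ux;\ux')$ such that $x_j=x'_k$ for some $j$ and $k$. Throughout the paper, we fix an \emph{external collision}
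\begin{equation}\label{eq:point}
(\hux;\hux')\in\bigl(\cU^{(1)}_{N-1}\times\cU^{(1)}_{N-1}\bigr)\cap\cC^{(2)}_{N-1}.
\end{equation}
We denote by $\cD$ the nonempty set of indices $j$ such that $\hat x_j=\hat x'_k$ for some $k$. This $k$ is unique and is written $c(j)$. A function has \emph{regularity} $q\in\N$ near a point if it is of class $\rC^q$ on some neighbourhood of the point and of class $\rC^{q+1}$ on none.

The theorem is formulated in terms of the decomposition of $\psi$ at two-particle collisions due to Fournais, M.~and T.~Hoffmann-Ostenhof, and S\o rensen \cite{fhhs2} (see Proposition~\ref{prop:fhhs}). For $1\leq j\leq N-1$ and $(\ux;z)$ close to $(\hux;0)$, it reads
\begin{equation}\label{eq:decomp}
\psi(\ux;x_j-z)=a_j(\ux;z)+|z|\,b_j(\ux;z),\qquad
b_j(\ux;z)=\sum_{\alpha\in\N^3}\varphi_{\alpha;j}(\ux)\,z^\alpha,
\end{equation}
with real analytic $a_j$ and $b_j$. The \emph{relevant valuation} of this collision is
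\[
n_j=\min\bigl\{|\alpha|\,;\ \varphi_{\alpha;j}\not\equiv0\bigr\}.
\]
It is finite by Lemma~\ref{lm:finite}. Starting from $\hux'$ instead of $\hux$, we define $\varphi'_{\alpha;k}$ and $n'_k$ in the same way.

We also need some universal functions on $\R^3$. For $\alpha\in\N^3$, the relation
\begin{equation}\label{eq:P}
\partial^\alpha|\xi|^{-4}=P_\alpha(\xi)\,|\xi|^{-4-2|\alpha|},\qquad \xi\neq0,
\end{equation}
defines a real homogeneous polynomial $P_\alpha$ of degree $|\alpha|$. With $s=|\alpha|+|\alpha'|$, we set
\begin{equation}\label{eq:K}
K_{\alpha;\alpha'}(z)=\frac{-16\pi}{(6+2s)!}\,P_\alpha(-\partial_z)\,P_{\alpha'}(\partial_z)\,|z|^{5+2s}.
\end{equation}
For instance, $K_{0;0}(z)=-\pi|z|^5/45$ is the fifth order cusp. Finally, we write $\ux=(x_j;\ux_j)$, where $\ux_j$ collects the entries other than $x_j$.

\begin{theorem}[Jecko and No\^us \cite{jn2}]\label{th:main}
Let $(\hux;\hux')$ satisfy \eqref{eq:point} and let
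\[
p=\min\bigl\{n_j+n'_{c(j)}\,;\ j\in\cD\bigr\}.
\]
There are neighbourhoods $\cN$ of $\hux$ and $\cN'$ of $\hux'$, and $S\in\rC^{5+p}(\cN\times\cN')$, such that
\begin{equation}\label{eq:main}
\gamma_{N-1}=\sum_{j\in\cD}T_j+S\qquad\text{on }\cN\times\cN',
\end{equation}
where, with $X_j=x_j-x'_{c(j)}$ and $M_j=(x_j+x'_{c(j)})/2$,
\begin{equation}\label{eq:T}
T_j(\ux;\ux')=\sum_{|\alpha|=n_j}\ \sum_{|\alpha'|=n'_{c(j)}}
\varphi_{\alpha;j}(M_j;\ux_j)\;\overline{\varphi'_{\alpha';c(j)}(M_j;\ux'_{c(j)})}\;K_{\alpha;\alpha'}(X_j).
\end{equation}
Near $(\hux;\hux')$, each $T_j$ has regularity $4+n_j+n'_{c(j)}$, and $\gamma_{N-1}$ has regularity $4+p$.
\end{theorem}

\begin{remark}\label{r:main}
Let us describe the proof and its debts.
\begin{enumerate}
\item We subtract from $\psi$ finitely many cusps $|z|z^\alpha$, where $z=x_j-y$, with coefficients that do not depend on the integration variable $y$. If enough cusps are removed, plain differentiation under the integral sign controls every term that contains the remainder. What is left is the convolution of two cusps. A power of the Laplacian turns each cusp into a combination of derivatives of the Dirac mass. This one fact yields both the singularity of the convolution and the absence of cancellation.

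\item The proof in \cite{jn2} starts from a localisation result of \cite{jn1}. It expands the Fourier transform of the localised matrix in all variables, expands again in a conic frequency region, inverts the transform, and evaluates the resulting oscillatory integrals. Optimality requires a further Fourier argument. These steps disappear here, and we assume no result of \cite{jn1,jn2}. Besides classical facts on elliptic equations, we only use the theorem of \cite{fhhs2}, which concerns $\psi$ alone and is already needed to state Theorem~\ref{th:main}.

\item The use of \cite{fhhs2}, the valuations, the expansion into cut-off cusps and the polynomials $P_\alpha$ come from \cite{jn1,jn2}. So do Lemmata~\ref{lm:cusp} and~\ref{lm:finite} in substance, and we reprove them. Lemma~\ref{lm:dirac} is the position space counterpart of the Fourier asymptotics of a cusp in \cite{jn2}. Its case $\alpha=0$ is classical; see \cite{jifm} for a use in Chemistry. Point~2 of Lemma~\ref{lm:K} is a local variant of the composition formula for Riesz kernels \cite{r}. Translating the integration variable so that derivatives miss a singularity is a standard device in this subject \cite{fhhs1,hs1}.

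\item Like the original proof, ours gives an expansion to any order. See Proposition~\ref{prop:expansion}.
\end{enumerate}
\end{remark}

Section~\ref{s:facts} lists the standard facts that we use. In Section~\ref{s:collisions}, we remove the cusps from $\psi$. In Section~\ref{s:matrix}, we convolve them and prove Theorem~\ref{th:main}. Two elementary lemmata are proved in the Appendix.

\section{Notation and standard facts.}\label{s:facts}

We use the usual multiindex notation, with $0\in\N$. The open ball of centre $x$ and radius $t$ is $B(x;t)$, ``smooth'' means $\rC^\infty$, and $\delta$ is the Dirac mass at $0\in\R^3$. In the sense of distributions on $\R^3$, one has $\Delta|z|^{-1}=-4\pi\delta$ and $\Delta|z|^k=k(k+1)|z|^{k-2}$ for $k\geq1$. Hence
\begin{equation}\label{eq:fundamental}
\Delta^{q+2}|z|^{2q+1}=-4\pi\,(2q+2)!\;\delta,\qquad q\in\N.
\end{equation}
By \emph{Weyl's lemma}, a distribution $w$ is smooth as soon as some $\Delta^kw$ is smooth (iterate Theorem 4.4.1 in \cite{h2}). Exact regularities will be read off from the next lemma.

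\begin{lemma}\label{lm:cusp}
Let $n\in\N$ and let $g$ be real analytic near $0\in\R^3$.
\begin{enumerate}
\item If $g$ is a homogeneous polynomial of degree $n$, then $|z|g(z)$ is of class $\rC^n$ on $\R^3$.
\item If $|z|g(z)$ is of class $\rC^{n+1}$ near $0$, then the Taylor series of $g$ at $0$ has no term of degree $\leq n$. In particular, if $|z|g(z)$ is smooth near $0$, then $g$ vanishes near $0$.
\end{enumerate}
\end{lemma}

The potential $V$ is real analytic on $\cU^{(1)}_N$, hence so is $\psi$ (Section 7.5 in \cite{h1}). This open set is dense and connected, because its complement is a finite union of affine subspaces of codimension $3$. Therefore $\psi$ cannot vanish identically on a nonempty open set. At infinity, we use the following consequence of the interior elliptic estimates.

\begin{lemma}\label{lm:far}
Let $\cK\subset\cU^{(1)}_{N-1}$ be compact and $\beta\in\N^{3(N-1)}$. Then $y\mapsto\sup_{\ux\in\cK}|\partial_\ux^\beta\psi(\ux;y)|$ is square integrable outside some ball of $\R^3$.
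\end{lemma}

Both proofs are in the Appendix.

\section{Two-particle collisions.}\label{s:collisions}

Here is the result of \cite{fhhs2} in the form that we need. It is Theorem 1.4 there, together with Remark 1.6 for molecules.

\begin{proposition}[\cite{fhhs2}]\label{prop:fhhs}
Let $\hux\in\cU^{(1)}_{N-1}$. Near each point $(\hux;\hat x_j)$, respectively $(\hux;R_\ell)$, there are real analytic functions $a$ and $b$ of $(\ux;y)$ such that
\[
\psi=a+|x_j-y|\,b,\qquad\text{respectively}\qquad\psi=a+|y-R_\ell|\,b.
\]
\end{proposition}

Setting $z=x_j-y$ in the first formula gives \eqref{eq:decomp}. By Lemma~\ref{lm:cusp}, $a_j$ and $b_j$ are unique.

\begin{lemma}\label{lm:finite}
The valuations $n_j$ and $n'_k$ are finite.
\end{lemma}

\begin{proof}
Suppose that $b_j\equiv0$. Then $\psi$ is real analytic near $(\hux;\hat x_j)$, as is $V_j=V-|x_j-y|^{-1}$. The equation $H\psi=E\psi$ reads $\psi=|x_j-y|\,g$, where $g=(\Delta+E-V_j)\psi$ is real analytic. Lemma~\ref{lm:cusp}, applied for each fixed $\ux$, gives $g\equiv0$. Thus $\psi$ vanishes on a nonempty open set, which is impossible. The same argument applies at $\hux'$.
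\end{proof}

\begin{remark}\label{r:same}
In \cite{jn2}, $b_j$ is expanded in $z$ with $w=x_j-\theta z$ held fixed instead of $x_j$, where $\theta=1/2$ for the valuation and $\theta=1$ for the coefficients. This changes neither $n_j$ nor the coefficients of degree $n_j$, since
\[
b_j(w+\theta z;\ux_j;z)=\sum_{|\alpha|=n_j}\varphi_{\alpha;j}(w;\ux_j)\,z^\alpha+O\bigl(|z|^{n_j+1}\bigr).
\]
So the terms \eqref{eq:T} are exactly those of \cite{jn2}.
\end{remark}

We now choose the neighbourhoods. Put $\cN_t=\prod_jB(\hat x_j;t)$ and $\cN'_t=\prod_kB(\hat x'_k;t)$. We take $\eps>0$ so small that:
\begin{itemize}
\item any two distinct points among the $\hat x_j$, $\hat x'_k$ and $R_\ell$ are more than $4\eps$ apart;
\item the decompositions \eqref{eq:decomp} hold on $\cN_{2\eps}\times B(0;\eps)$, those at the nuclei hold on $\cN_{2\eps}\times B(R_\ell;\eps)$, and likewise for $\cN'_{2\eps}$.
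\end{itemize}
In particular, $\cN_{2\eps}$ and $\cN'_{2\eps}$ lie in $\cU^{(1)}_{N-1}$. We set $\cN=\cN_\eps$ and $\cN'=\cN'_\eps$. We pick a real $\tau\in\rC_c^\infty(B(0;\eps))$ equal to $1$ near $0$ and define the cut-off cusps
\[
u_\alpha(z)=\tau(z)\,|z|\,z^\alpha,\qquad\alpha\in\N^3.
\]

\begin{proposition}\label{prop:subtract}
For an integer $m\geq1$, define $r_m$ by
\begin{equation}\label{eq:subtract}
\psi(\ux;y)=\sum_{j=1}^{N-1}\sum_{|\alpha|<m}\varphi_{\alpha;j}(\ux)\,u_\alpha(x_j-y)+r_m(\ux;y).
\end{equation}
\begin{enumerate}
\item The function $r_m$ is of class $\rC^m$ on $\cN\times(\R^3\setminus\{R_1,\dots,R_L\})$.
\item For $|\beta|\leq m$, the function $y\mapsto\sup_{\ux\in\cN}|\partial^\beta_\ux r_m(\ux;y)|$ belongs to $\rL^2(\R^3)$.
\end{enumerate}
The same holds on $\cN'$, with the coefficients $\varphi'_{\alpha;k}$ and a remainder $r'_m$.
\end{proposition}

\begin{proof}
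We examine $r_m$ near a point of $\cN_{2\eps}\times\R^3$. If $y$ is none of the $x_j$ and $R_\ell$, every term of \eqref{eq:subtract} is smooth there. Near a point where $y=x_j$, we put $z=x_j-y$, so that $\tau(z)=1$. Up to a smooth function, $r_m$ then equals
\[
|z|\Bigl(b_j(\ux;z)-\sum_{|\alpha|<m}\varphi_{\alpha;j}(\ux)\,z^\alpha\Bigr)=\sum_{|\alpha|=m}|z|\,z^\alpha\,g_\alpha(\ux;z),
\]
where the $g_\alpha$ are smooth by Taylor's formula. This is of class $\rC^m$ by Lemma~\ref{lm:cusp}, and point~1 follows.

Near a point where $y=R_\ell$, $r_m$ equals $|y-R_\ell|\,b(\ux;y)$ up to a smooth function, so its derivatives in $\ux$ are continuous. Thus, for $|\beta|\leq m$, $\partial_\ux^\beta r_m$ is continuous on all of $\cN_{2\eps}\times\R^3$, and the supremum in point~2 is locally bounded in $y$. For large $|y|$, we have $r_m=\psi$, and Lemma~\ref{lm:far} applies with $\cK=\overline{\cN}$.
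\end{proof}

\section{Convolution of cusps and expansion of the density matrix.}\label{s:matrix}

The only real computation of the paper is the following one.

\begin{lemma}\label{lm:dirac}
For all $\alpha\in\N^3$, in the sense of distributions on $\R^3$,
\begin{equation}\label{eq:dirac}
\Delta^{|\alpha|+2}\bigl(|z|\,z^\alpha\bigr)=-8\pi\,P_\alpha(-\partial)\,\delta.
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha=0$, this is \eqref{eq:fundamental} with $q=0$. Assume \eqref{eq:dirac} for some $\alpha$ of length $n$, and let $e_i$ be a unit multiindex. We have the operator identity
\[
\Delta^{n+3}\,z_i=\bigl(z_i\Delta+(2n+6)\,\partial_i\bigr)\,\Delta^{n+2},
\]
and $z_i\,Q(-\partial)\delta=(\partial_iQ)(-\partial)\delta$ for every polynomial $Q$. Hence $\Delta^{n+3}(|z|z^{\alpha+e_i})=-8\pi\,\widetilde P(-\partial)\delta$, where
\[
\widetilde P=\partial_i\bigl(|\xi|^2P_\alpha\bigr)-(2n+6)\,\xi_iP_\alpha=|\xi|^2\,\partial_iP_\alpha-(2n+4)\,\xi_iP_\alpha.
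\]
Differentiating \eqref{eq:P} in $\xi_i$ shows that the last expression is $P_{\alpha+e_i}$.
\end{proof}

When \eqref{eq:subtract} is inserted into \eqref{eq:gamma}, two cusps produce
\begin{equation}\label{eq:I}
\int_{\R^3}u_\alpha(x-y)\,u_{\alpha'}(x'-y)\,dy=I_{\alpha;\alpha'}(x-x'),\qquad I_{\alpha;\alpha'}:=u_\alpha*\check u_{\alpha'},
\end{equation}
where $\check u(z)=u(-z)$. The function $I_{\alpha;\alpha'}$ is continuous and supported in $B(0;2\eps)$. We now show that its singular part is $K_{\alpha;\alpha'}$, and that these singular parts do not cancel in \eqref{eq:T}.

\begin{lemma}\label{lm:K}
Let $n,n'\in\N$ and $s=n+n'$. Below, $\alpha$ and $\alpha'$ range over the multiindices of lengths $n$ and $n'$ respectively.
\begin{enumerate}
\item $K_{\alpha;\alpha'}$ is $|z|$ times a homogeneous polynomial of degree $4+s$. Hence $K_{\alpha;\alpha'}$ is of class $\rC^{4+s}$ and each $z_iK_{\alpha;\alpha'}$ is of class $\rC^{5+s}$.
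\item $I_{\alpha;\alpha'}-K_{\alpha;\alpha'}$ is smooth on $\R^3$.
\item If $(\lambda_\alpha)$ and $(\mu_{\alpha'})$ are nonzero families of complex numbers, then $G=\sum_{\alpha,\alpha'}\lambda_\alpha\,\mu_{\alpha'}K_{\alpha;\alpha'}$ is not of class $\rC^{5+s}$ on any neighbourhood of $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We apply $s$ times the rule $\partial_i(|z|^kQ)=|z|^{k-2}(kz_iQ+|z|^2\partial_iQ)$ in \eqref{eq:K}. It shows that $K_{\alpha;\alpha'}$ is $|z|^5$ times a homogeneous polynomial of degree $s$. We conclude by Lemma~\ref{lm:cusp}.

2. By \eqref{eq:K} and \eqref{eq:fundamental} with $q=s+2$,
\begin{equation}\label{eq:lapK}
\Delta^{s+4}K_{\alpha;\alpha'}=64\pi^2\,P_\alpha(-\partial)\,P_{\alpha'}(\partial)\,\delta.
\end{equation}
Since $\tau=1$ near $0$, Lemma~\ref{lm:dirac} gives $\Delta^{n+2}u_\alpha=-8\pi P_\alpha(-\partial)\delta+f_\alpha$ with $f_\alpha\in\rC_c^\infty(\R^3)$. Therefore
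\[
\Delta^{s+4}I_{\alpha;\alpha'}=\bigl(-8\pi P_\alpha(-\partial)\delta+f_\alpha\bigr)*\bigl(-8\pi P_{\alpha'}(\partial)\delta+\check f_{\alpha'}\bigr).
\]
This differs from \eqref{eq:lapK} by a smooth function, and Weyl's lemma applies.

3. Let $A=\sum\lambda_\alpha P_\alpha$ and $A'=\sum\mu_{\alpha'}P_{\alpha'}$. If $A$ were zero, $|z|\sum\lambda_\alpha z^\alpha$ would be smooth by \eqref{eq:dirac} and Weyl's lemma, in contradiction with Lemma~\ref{lm:cusp}. So $A\neq0$, and likewise $A'\neq0$. A product of nonzero polynomials is nonzero, so \eqref{eq:lapK} gives
\[
\Delta^{s+4}G=64\pi^2\,A(-\partial)\,A'(\partial)\,\delta\neq0.
\]
By point~1, $G$ is thus $|z|$ times a \emph{nonzero} homogeneous polynomial of degree $4+s$. Lemma~\ref{lm:cusp} gives the claim.
\end{proof}

\begin{proposition}\label{prop:expansion}
For every integer $m\geq1$, there is $S_m\in\rC^m(\cN\times\cN')$ such that, on $\cN\times\cN'$,
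\begin{equation}\label{eq:expansion}
\gamma_{N-1}(\ux;\ux')=\sum_{j\in\cD}\ \sum_{|\alpha|,\,|\alpha'|<m}\varphi_{\alpha;j}(\ux)\,\overline{\varphi'_{\alpha';c(j)}(\ux')}\;K_{\alpha;\alpha'}(X_j)+S_m(\ux;\ux').
\end{equation}
\end{proposition}

\begin{proof}
We insert \eqref{eq:subtract} and its analogue on $\cN'$ into \eqref{eq:gamma}. The smooth coefficients $\varphi_{\alpha;j}$ and $\varphi'_{\alpha';k}$ come out of the integrals, which are of three kinds.

\emph{Two remainders.} The integral of $r_m(\ux;y)\,\overline{r'_m(\ux';y)}$ is of class $\rC^m$. Indeed, by point~2 of Proposition~\ref{prop:subtract}, each derivative of the integrand in $(\ux;\ux')$ of order at most $m$ is dominated by a product of two fixed $\rL^2$ functions of $y$.

\emph{One cusp and one remainder.} We write
\[
\int_{\R^3}u_\alpha(x_j-y)\,\overline{r'_m(\ux';y)}\,dy=\int_{B(0;\eps)}u_\alpha(z)\,\overline{r'_m(\ux';x_j-z)}\,dz.
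\]
The point $x_j-z$ stays in $B(\hat x_j;2\eps)$, which contains no nucleus. By point~1 of Proposition~\ref{prop:subtract}, the integral is of class $\rC^m$. The terms containing $r_m$ and a cusp are treated in the same way.

\emph{Two cusps.} By \eqref{eq:I}, the integral is $I_{\alpha;\alpha'}(x_j-x'_k)$. If $\hat x_j\neq\hat x'_k$, it vanishes, because $|x_j-x'_k|>2\eps$. Otherwise $j\in\cD$ and $k=c(j)$, and it equals $K_{\alpha;\alpha'}(X_j)$ plus a smooth function, by point~2 of Lemma~\ref{lm:K}.
\end{proof}

It remains to pick out the leading terms of \eqref{eq:expansion}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $s_j=n_j+n'_{c(j)}$. For a given $j\in\cD$, we use the linear coordinates $X_j$ and $w_j=(M_j;\ux_j;\ux'_{c(j)})$ on the convex set $\cN\times\cN'$. Since $x_j$ and $x'_{c(j)}$ range over the same ball, this set is stable under $(X_j;w_j)\mapsto(0;w_j)$.

\emph{The formula.} We use \eqref{eq:expansion} with $m\geq5+p$ larger than all the valuations. The terms with $|\alpha|<n_j$ or $|\alpha'|<n'_{c(j)}$ vanish. Those with $|\alpha|+|\alpha'|>s_j$ are of class $\rC^{5+p}$, by point~1 of Lemma~\ref{lm:K}. In the other terms, $|\alpha|=n_j$ and $|\alpha'|=n'_{c(j)}$. There we replace the smooth coefficient of $K_{\alpha;\alpha'}(X_j)$ by its value at $(0;w_j)$, which yields $T_j$. By Taylor's formula, the error is a combination, with smooth coefficients, of the components of $X_j\,K_{\alpha;\alpha'}(X_j)$. By the same point~1, it is of class $\rC^{5+p}$, and $T_j$ is of class $\rC^{4+s_j}$. This proves \eqref{eq:main} and shows that $\gamma_{N-1}$ is of class $\rC^{4+p}$.

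\emph{Optimality.} Let $j\in\cD$. The set $\Sigma_j=\{(\ux;\ux')\in\cN\times\cN'\,;\ X_j=0\}$ contains $(\hux;\hux')$ and is parametrised by $w_j$, which ranges over a product of balls. On $\Sigma_j$, consider the real analytic function
\[
F_j=\Bigl(\sum_{|\alpha|=n_j}|\varphi_{\alpha;j}(\ux)|^2\Bigr)\Bigl(\sum_{|\alpha'|=n'_{c(j)}}|\varphi'_{\alpha';c(j)}(\ux')|^2\Bigr)\prod_{k\in\cD\setminus\{j\}}|X_k|^2.
\]
No factor is identically zero, because $\Sigma_j$ projects onto both $\cN$ and $\cN'$, and $x_k$ varies freely on $\Sigma_j$ for $k\neq j$. Hence $F_j\neq0$ on a dense subset of $\Sigma_j$.

Take a point of $\Sigma_j$ where $F_j\neq0$. Freezing $w_j$ and applying point~3 of Lemma~\ref{lm:K} in the variable $X_j$, we see that $T_j$ is not of class $\rC^{5+s_j}$ near this point. The other $T_k$ are smooth near it, since $X_k\neq0$. Such points lie arbitrarily close to $(\hux;\hux')$, so $T_j$ has regularity $4+s_j$ near $(\hux;\hux')$. Finally, choose $j$ with $s_j=p$. By \eqref{eq:main}, $\gamma_{N-1}$ is not of class $\rC^{5+p}$ near any of these points. Its regularity near $(\hux;\hux')$ is therefore $4+p$.
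\end{proof}

\section*{Appendix.}

\begin{proof}[Proof of Lemma~\ref{lm:cusp}]
1. Away from $0$, each derivative of $|z|g(z)$ of order at most $n$ is smooth and positively homogeneous of degree at least $1$. It therefore tends to $0$ at the origin, which gives the claim.

2. Otherwise, there are a unit vector $\omega$, an integer $k\leq n$ and $\kappa\neq0$ such that $g(t\omega)=\kappa t^k+O(t^{k+1})$. The derivative of order $k+1$ of $t\mapsto|t|\,g(t\omega)$ then has the distinct one-sided limits $\pm(k+1)!\,\kappa$ at $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:far}]
Choose $\eta>0$ and $\rho>0$ such that the balls $B((\ux;y);\eta)$, for $\ux\in\cK$ and $|y|>\rho$, stay at distance at least $\eta$ from $\R^{3N}\setminus\cU^{(1)}_N$. On these balls, $V$ and each of its derivatives are uniformly bounded. The interior estimates for $-\Delta\psi+(V-E)\psi=0$ (Section 6.3.1 in \cite{e}) bound each Sobolev norm of $\psi$ on the concentric ball of radius $\eta/2$ by a uniform constant times its $\rL^2$ norm on the full ball. By the Sobolev embedding, for $|y|>\rho$,
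\[
\sup_{\ux\in\cK}|\partial^\beta_\ux\psi(\ux;y)|^2\leq C\int_{\R^{3(N-1)}\times B(y;\eta)}|\psi|^2,
\]
with $C$ independent of $y$. By Fubini's theorem, the integral of the right-hand side over $y\in\R^3$ is $\frac43\pi\eta^3C\,\|\psi\|_{\rL^2}^2$, which is finite.
\end{proof}

\end{document}
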